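\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{Breaker playing against an invisible Maker:\\ sharp thresholds and the probabilistic intuition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study biased Maker-Breaker games in which Breaker learns about an element of Maker only by trying to claim it. Answering a question of Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c, we show that the threshold bias of the $(a:b)$ connectivity, perfect matching, mindegree-$k$ and Hamiltonicity games on $K_n$ is then $(1+o(1))\frac{an}{\log\log n}$. We also prove that an invisible Maker attains Erd\H{o}s's probabilistic intuition in \emph{every} game, up to a polylogarithmic factor: if a $p$-random subset of an $N$-element board is likely to contain a winning set, then she is likely to win against a bias of order $1/(p\log^2 N)$. With perfect information this fails by polynomial factors. Finally, she can build any given spanning graph of bounded degree against a bias of order $n/\log n$.
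\end{abstract}

\section{Introduction}

How much does a player gain when the opponent cannot see her moves? This question is familiar from games such as Phantom Tic-Tac-Toe and Phantom Go. Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c~\cite{CHMMS} recently brought it into the theory of Maker-Breaker games. They treated an invisible Breaker, and they closed their paper by asking what happens when Maker is the invisible player. We answer this for the four games they studied, and we prove a winning criterion that applies to all games.

In the $(a:b)$ \emph{Maker-Breaker game} with a finite \emph{board} $X$ and a family $\cF\subseteq 2^X$ of \emph{winning sets}, every round consists of Maker claiming $a$ free elements and then Breaker claiming $b$ free elements. Maker wins if she occupies a winning set, and otherwise Breaker wins. The value of $b$ at which the winner changes is the \emph{threshold bias}; see~\cite{Beck,HKSS} for background. The best known examples are played on $E(K_n)$. In the \emph{connectivity}, \emph{perfect matching}, \emph{mindegree-$k$} and \emph{Hamiltonicity} games, Maker wants a spanning tree, a perfect matching (for even $n$), a spanning graph of minimum degree $k$ and a Hamilton cycle, respectively. For $a=1$ all four have threshold bias $(1+o(1))\frac{n}{\log n}$, by results of Chv\'atal and Erd\H{o}s~\cite{CE}, Gebauer and Szab\'o~\cite{GS} and Krivelevich~\cite{Kri}.

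These results agree with the \emph{probabilistic intuition} of Erd\H{o}s. Let $X_p$ contain each element of $X$ independently with probability $p$, and let $p_c$ be the value of $p$ for which $X_p$ contains a winning set with probability $\frac12$. The intuition predicts a threshold bias of about $1/p_c$ in the $(1:b)$ game. In many games, however, Maker falls far short of this. The triangle game has threshold bias $\Theta(\sqrt n)$ instead of $\Theta(n)$~\cite{CE}, and Bednarska and {\L}uczak~\cite{BL} found similar gaps for other fixed graphs. For $K_r$-factors with $r\ge4$, Liebenau and Nenadov~\cite{LN} proved that the threshold bias is $\Theta(n^{2/(r+2)})$, whereas $1/p_c=n^{2/r-o(1)}$~\cite{JKV}. Ferber, Krivelevich and Naves~\cite{FKN} transfer results from random graphs to games, but only for locally resilient properties. For the different mechanism of Picker-Chooser games, Nenadov~\cite{Nen} recently proved a lower bound of order $1/p_c$ for every family $\cF$.

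Hiding Breaker's moves changes the picture drastically. For constant biases, it is shown in~\cite{CHMMS} that Maker then wins the connectivity and perfect matching games a.a.s.\ if and only if $b\le 2a$. For the mindegree-$k$ and Hamiltonicity games the conditions are $b\le 2a/k$ and $b\le a$. For the reversed roles, the authors note that Breaker needs a bias growing with $n$, and they announce some progress without stating a bound.

We use their rules with the roles exchanged. In every round of the $(a:b)$ \emph{PhantomMaker-Breaker game}, Maker first has $a$ moves. In each of them she claims a free element or passes. Then Breaker \emph{tries}, one after another, $b$ elements that he has not tried before (all of them, if fewer remain). If the element is free, he claims it. If it belongs to Maker, he is told so and the move is lost. He receives no other information, while Maker sees all moves. The game ends when every element has been tried. Both players may randomize, and all our probability bounds hold uniformly over the strategies of the opponent.

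We begin with Breaker. Although he cannot see Maker's graph, a sublinear bias is enough for him to isolate a vertex in it.

\begin{theorem}\label{thm:breaker}
Let $a$ be a positive integer and $\eps>0$. If $b\ge(1+\eps)\frac{an}{\log\log n}$, then in the $(a:b)$ PhantomMaker-Breaker game on $E(K_n)$ Breaker has a randomized strategy to a.a.s.\ claim all edges at some vertex.
\end{theorem}

Our first main result shows that this is best possible, including the constant.

\begin{theorem}\label{thm:maker}
Let $a,k$ be positive integers and $\eps>0$. If $b\le(1-\eps)\frac{an}{\log\log n}$, then in the $(a:b)$ PhantomMaker-Breaker game on $E(K_n)$ Maker has a randomized strategy to a.a.s.\ build, within $O(n)$ rounds, a Hamiltonian spanning graph of minimum degree at least $k$.
\end{theorem}

Hence the connectivity, perfect matching, mindegree-$k$ and Hamiltonicity games all have the sharp threshold bias
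\[
(1+o(1))\frac{an}{\log\log n}.
\]
For $a=1$ this lies strictly between the order $\frac n{\log n}$ of the perfect information games and the linear order known for a Breaker who plays uniformly at random~\cite{GrS,KK}.

The double logarithm has a counterpart in scheduling. In cup games against an oblivious adversary, randomization lowers the backlog from $\Theta(\log n)$ to $\Theta(\log\log n)$; see Dietz and Raman~\cite{DR} and Bender, Farach-Colton and Kuszmaul~\cite{BFK}. We borrow the idea of random thresholds from~\cite{BFK}. These results do not apply to our game, because Breaker is not oblivious: he runs into Maker's edges throughout the game and can adapt to them. The main points in our proof are to control this information and to obtain the exact constant.

Our second main result concerns arbitrary games. It says that, up to a polylogarithmic factor, an invisible Maker always does as well as the probabilistic intuition predicts.

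\begin{theorem}\label{thm:general}
Let $X$ be a set of size $N\ge1$, let $\cF\subseteq2^X$, and put $D=\lceil\log_2(2N)\rceil$. Let $p\in(0,1)$ and let $b$ be a positive integer with
\[
b\le\frac1{16pD^2}.
\]
Then Maker has a randomized strategy in the $(1:b)$ PhantomMaker-Breaker game on $(X,\cF)$ such that
\[
\Prob(\text{Maker loses})\le 2\Prob(X_p\text{ contains no winning set}).
\]
This holds even if Breaker is shown the whole position once every $D$ rounds.
\end{theorem}

For an integer $j\le1/p_c$, the set $X_{jp_c}$ contains no winning set with probability at most $2^{-j}$. So Maker wins a.a.s.\ whenever $b=o\big(1/(p_c\log^2N)\big)$. No symmetry or resilience of $\cF$ is needed. In particular, whenever Breaker beats the probabilistic intuition by a polynomial factor, he depends on seeing Maker's last $O(\log N)$ moves.

For spanning graphs Maker can often do much better still.

\begin{theorem}\label{thm:spanning}
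Let $H$ be a graph on $n$ vertices with maximum degree $\Delta=\Delta(n)\ge1$, and let $1\le b\le \frac{n}{2^{10}\Delta^3\log n}$. Then in the $(1:b)$ PhantomMaker-Breaker game on $E(K_n)$ Maker has a randomized strategy to a.a.s.\ build a copy of $H$.
\end{theorem}

Together with Theorem~\ref{thm:breaker}, this locates the threshold bias within a factor $O(\log n/\log\log n)$ for every bounded degree spanning graph without isolated vertices. With perfect information, Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} proved that Maker wins against a bias of order $(n/\log n)^{1/\Delta}$, and clique factors show that there the exponent has to tend to zero as $\Delta$ grows.

\bigskip

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools we need. Theorem~\ref{thm:breaker} is proved in Section~\ref{sec:breaker}. Theorems~\ref{thm:maker}--\ref{thm:spanning} are proved in the three independent parts of Section~\ref{sec:maker}. Section~\ref{sec:concluding} discusses sharpness and open problems.

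\bigskip

\noindent\textbf{Notation.}
During a game, $M$ is the set of Maker's elements and $B$ is the set of elements that Breaker has \emph{tried}, successfully or not. Thus $M$ and $B$ may intersect, and an untried element is either free or Maker's. If a strategy asks Maker to claim an element that is not free, or gives her nothing to do, she passes. On $E(K_n)$ we view $M$ and $B$ as spanning subgraphs. For a graph $G$, we write $d_G(v)$ for the degree of $v$, $N_G(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $N_G[v]=N_G(v)\cup\{v\}$. Logarithms without a base are natural. An event holds a.a.s.\ if its probability tends to $1$ as the board grows, and $n$ is assumed to be large throughout.

\section{Preliminaries}\label{sec:prelim}

When analysing a strategy of Maker, we condition on Breaker's random choices. So we may assume that his strategy is deterministic. The following observation lets Maker play several moves unnoticed.

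\begin{lemma}\label{lem:stealth}
Fix a deterministic strategy of Breaker in a $(1:b)$ game, and the play up to the start of some round. Let $R$ be the set of at most $rb$ elements that he would try in the next $r$ rounds if Maker passed in all of them. Suppose that instead she spends these rounds on claiming a set $J$ of at most $r$ untried elements. If $J\cap R=\varnothing$, then afterwards she owns all of $J$.
\end{lemma}

\begin{proof}
By induction, Breaker makes the same tries and gets the same answers as if she had passed. So he tries no element of $J$.
\end{proof}

We use von Neumann's minimax theorem for finite zero-sum games, and the following consequence of Chernoff's inequality (see, e.g.,~\cite{JLR}).

\begin{lemma}\label{lem:chernoff}
If each of $3n$ successive experiments succeeds with probability at least $\frac12$, conditioned on any outcome of the earlier ones, then a.a.s.\ more than $n$ of them succeed.
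\end{lemma}

A \emph{booster} of a graph is a non-edge whose addition makes the graph Hamiltonian or increases the length of its longest path. The next lemma is a standard consequence of P\'osa's rotation technique; see~\cite{Kri} or~\cite[Chapter~6]{HKSS}.

\begin{lemma}\label{lem:boosters}
Let $u$ be a positive integer and let $G$ be a connected non-Hamiltonian graph with $|N_G(S)|\ge2|S|$ for all vertex sets $S$ of size at most $u$. Then $G$ has at least $(u+1)^2/2$ boosters.
\end{lemma}

\section{Breaker's strategy}\label{sec:breaker}

Breaker plays the strategy of Chv\'atal and Erd\H{o}s~\cite{CE} on a set that is small enough for him to guess Maker's replies. Guessing of this kind also gives the lower bounds for randomized cup games, see~\cite{BFK}.

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
If $b\ge n-1$, Breaker a.a.s.\ succeeds by trying all edges at a random vertex in the first round. So let $b<n-1$, and put $m=\lfloor \log n/(\log\log n)^2\rfloor$.

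Breaker plays $\lfloor\sqrt n\rfloor$ phases of $m$ rounds each. In his first turn of a phase he chooses a set $U_m$ of $am$ vertices uniformly at random and tries all untried edges inside it. The remaining turns are indexed by $j=m-1,\dots,1$. In turn $j$ he chooses a uniformly random subset $U_j\subset U_{j+1}$ of size $aj$. At each vertex of $U_j$ he then tries $\lfloor \frac b{aj}\rfloor$ untried edges, or all of them if there are fewer. Spare moves are used arbitrarily.

\medskip

\textbf{Strategy discussion:}
Call $U_j$ \emph{clean} if no edge of Maker meets it at the moment it is chosen. Consider one phase, and condition on the play before it. In all phases together Maker touches at most $2am\sqrt n$ vertices, so $U_m$ is clean with probability at least $\frac12$. In that case Breaker owns all edges inside $U_m$ after his turn, and each later edge of Maker meets at most one vertex of $U_m$. If moreover $U_{j+1}$ is clean, then at most $a$ of its vertices are touched when $U_j$ is chosen. So $U_j$ is clean with conditional probability at least $\binom{a(j+1)}{a}^{-1}\ge(am)^{-a}$.

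Hence all sets of the phase are clean with probability at least $\frac12(am)^{-am}=n^{-o(1)}$. The probability that this happens in no phase is at most $\exp(-n^{1/2-o(1)})$. If it does happen, let $v\in U_1$. Maker has no edge at $v$ at the end of the phase. Since
\[
\sum_{j=1}^{m-1}\Big\lfloor\frac b{aj}\Big\rfloor\ge\frac ba\log m-m\ge(1+\eps-o(1))n,
\]
Breaker has tried all edges at $v$ by then, and so he owns them.
\end{proof}

\section{Maker's strategies}\label{sec:maker}

\subsection{Connectivity, perfect matching, mindegree-$k$ and Hamiltonicity games}

As in~\cite{Kri}, Maker first builds an expander from random edges and then adds boosters. She obtains the random edges in two ways. With a small fraction of her moves she serves each vertex at secret random times. This gives every vertex its edges within $O(\log n)$ rounds after Breaker has spent a constant number of rounds on it, provided that enough edges are left. At any time only $O(\log n)$ vertices are in danger of running out of edges. She protects these with her other moves, using a danger function as in~\cite{GS}. It is important that this second part ignores whether a vertex has already been served, so that it reveals nothing about the first.

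\begin{proof}[Proof of Theorem~\ref{thm:maker}]
We may assume that $k\ge2$ and $\eps<1$. We will only use that Breaker tries \emph{at most} $b$ edges per round, so we may set $b=(1-\eps)\frac{an}{\log\log n}$. Put
\[
\kappa=k+2,\qquad \delta=\frac\eps3,\qquad \lambda=\Big(1-\frac\eps2\Big)a .
\]
Fix an integer $q\ge2$ so large that $Q=q+1$ and $A=aq-1$ satisfy
\begin{equation}\label{eq:q}
\lambda Q\le A\,(1-e^{-\lambda Q}).
\end{equation}
Finally, let $C=42\kappa q$ and $s=\lceil2\log_2n\rceil$.

We split the game into \emph{periods} of $q$ rounds, and group these into \emph{phases} of $s$ periods. Maker's first move in a period is its \emph{secret move}, and her other $A$ moves are its \emph{greedy moves}. By \emph{time $t$} we mean the end of period $t$, with time $0$ being the start of the game. The \emph{load} of a vertex $v$ at time $t$ is
\[
\ell_t(v)=\frac{d_B(v)}b+\frac tn .
\]
In one period the sum of all loads grows by at most $2q+1\le3q$. Let $\tau(v)$ be the first time at which the load of $v$ is at least $C$. Then $\tau(v)\le Cn$.

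To \emph{draw at $v$} means to choose an untried edge at $v$ uniformly at random, whether or not it is Maker's or has been drawn before. A draw takes place only if $v$ has at least $\delta n$ untried edges. Otherwise it is skipped, together with the corresponding claim.

\medskip

\textbf{Stage I:} This stage lasts $\lceil Cn/s\rceil+3$ phases, which is $O(n)$ rounds.

\emph{Secret moves.} Every vertex has $\kappa$ \emph{requests}. Before the game, Maker chooses for each request $\rho$ an independent uniform threshold $\theta_\rho\in(0,C]$. A request $\rho$ of $v$ is \emph{triggered} at the start of the first phase that begins with the load of $v$ being at least $\theta_\rho$. If more than $s$ requests are triggered at once, Maker forfeits. Otherwise she proceeds as follows.
\begin{enumerate}[label=(\arabic*)]
\item For each newly triggered request $\rho$ she draws an edge $e_\rho$ at its vertex, without claiming it yet.
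\item She assigns these requests to distinct periods of the phase, by a uniformly random injection.
\item In the secret move of the period of $\rho$, she claims $e_\rho$ if it is still untried. If Breaker has tried it, she draws a \emph{replacement} at the same vertex and claims that instead.
\end{enumerate}

\emph{Greedy moves.} At every time $t$ Maker lists up to $A$ vertices. Let $j(v)$ be the number of times $v$ has been listed so far, and let the \emph{danger} of $v$ be
\[
\ell_t(v)-C-1-2Q\,j(v).
\]
A vertex $v$ is \emph{eligible} at time $t$ if it was listed fewer than $\kappa$ times before time $t$, and $t\le\tau(v)+2s$. (The second condition holds in particular when the load of $v$ is still below $C$.) It is \emph{endangered} if it is eligible and has positive danger. Maker lists the $A$ endangered vertices of largest danger, or all of them if there are fewer, breaking ties by a fixed order. In period $t+1$ she uses one greedy move for each listed vertex, in which she draws an edge at this vertex and claims it.

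\medskip

\textbf{Stage II:} In each round Maker claims an edge between two components of her graph if it is disconnected, and a booster otherwise. She stops when her graph is Hamiltonian.

\medskip

\textbf{Strategy discussion:}
Fix a deterministic strategy of Breaker. The first claim does not depend on the random choices.

\begin{claim}\label{clm:load}
If $v$ is eligible at time $t$, then $v$ has at least $\delta n$ untried edges throughout period $t+1$.
\end{claim}

\begin{proof}
Let $U$ be the set of endangered vertices at a time $t\ge1$. Each $v\in U$ has $\ell_t(v)>C+1$ and $\tau(v)\ge t-2s$, so its load grew by more than $1$ within the last $2s+1$ periods. Hence
\[
|U|\le m:=3q(2s+1)=O(\log n).
\]
Let $w_v=\ell_t(v)-\ell_{t-1}(v)$. Only edges inside $U$ contribute to two loads in $U$, and therefore
\begin{equation}\label{eq:w}
\sum_{v\in U}w_v\le q+\frac{m^2}b+\frac mn\le Q .
\end{equation}

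Let $P_t$ be the sum of $\max\{e^{\lambda x}-1,0\}$ over the vertices eligible at time $t$, where $x$ is the danger of the vertex just after the listing at time $t$. Then $P_0=0$. Let $L\subseteq U$ be the list at time $t$, and let $x_v$ be the danger of $v$ just before this listing. Every $v\in U$ was eligible at time $t-1$, and its danger after the listing at that time was $x_v-w_v$. Thus
\[
P_{t-1}\ge\sum_{v\in U}\big(e^{\lambda(x_v-w_v)}-1\big)
\quad\text{and}\quad
P_t\le\sum_{v\in U\setminus L}\big(e^{\lambda x_v}-1\big)+\sum_{v\in L}e^{\lambda(x_v-2Q)},
\]
which gives
\[
P_t-P_{t-1}\le\sum_{v\in U}\big(1-e^{-\lambda w_v}\big)e^{\lambda x_v}-\big(1-e^{-2\lambda Q}\big)\sum_{v\in L}e^{\lambda x_v}+A .
\]
Put $\beta=1-e^{-\lambda Q}$. By \eqref{eq:w} and \eqref{eq:q}, the coefficients $1-e^{-\lambda w_v}$ lie in $[0,\beta]$ and their sum is at most $\lambda Q\le A\beta$. By the choice of $L$, the first sum is therefore at most $\beta\sum_{v\in L}e^{\lambda x_v}$. With the constant $\eta=e^{-\lambda Q}-e^{-2\lambda Q}>0$ we obtain
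\[
P_t-P_{t-1}\le A-\eta\sum_{v\in L}e^{\lambda x_v}.
\]
So if $P_t>P_{t-1}$, then $e^{\lambda x_v}<A/\eta$ for all $v\in U$, and hence $P_t\le mA/\eta$. By induction, $P_t\le mA/\eta=O(\log n)$ for all $t$.

Load and danger differ by at most $C+1+2Q\kappa$. So a vertex $v$ that is eligible at time $t$ has load at most $\lambda^{-1}\log\log n+O(1)$. Throughout the next period,
\[
d_B(v)\le b\Big(\frac{\log\log n}\lambda+O(1)\Big)=\Big(\frac{1-\eps}{1-\eps/2}+o(1)\Big)n\le\Big(1-\frac\eps2+o(1)\Big)n,
\]
and the claim follows.
\end{proof}

\begin{claim}\label{clm:draws}
At most $3\kappa$ draws are made at each vertex. If Maker does not forfeit, then at least $\kappa$ of them produce an edge that she owns at the end of Stage~I.
\end{claim}

\begin{proof}
At a vertex $v$ there are at most two draws for each request and at most $\kappa$ draws in greedy moves. Note that period $\tau(v)+2s+1$ belongs to Stage~I. If $v$ is listed $\kappa$ times, then by Claim~\ref{clm:load} all the corresponding draws take place, and Maker gets their edges. Otherwise $v$ is eligible up to time $\tau(v)+2s$. By that time all its requests have been triggered and their periods have passed. By Claim~\ref{clm:load} none of their draws was skipped, so for each request $\rho$ of $v$ she owns $e_\rho$ or its replacement.
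\end{proof}

We now show that Breaker cannot learn enough about the thresholds to overload a phase.

\begin{claim}\label{clm:forfeit}
A.a.s.\ Maker does not forfeit.
\end{claim}

\begin{proof}
Give each request $\rho$ an independent uniformly random ordering $\pi_\rho$ of the edges at its vertex. We may generate $e_\rho$ as the first edge of $\pi_\rho$ that is untried when $\rho$ is triggered. Say that $\rho$ is \emph{exposed} when Breaker tries $e_\rho$.

Consider the following modified process, in which Maker never forfeits and periods are assigned only when needed. A request receives a period only if it is exposed during the phase in which it was triggered. At the moment of exposure, its period is chosen uniformly among the unassigned periods of that phase, including those already past. Requests exposed by the same try are treated in a fixed order, and if no period is left the process stops. A replacement for $\rho$ is drawn at the start of its period if $\rho$ was exposed before then. Greedy moves are unchanged. Breaker is told that an edge $e$ he tries is Maker's if and only if
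\begin{itemize}
\item $e$ has been drawn in a greedy move or as a replacement, or
\item $e=e_\rho$ for a request $\rho$ that was triggered in an earlier phase, or whose newly assigned period has already begun.
\end{itemize}
These are exactly the answers of the real game. Moreover, a uniformly random injection can be revealed one value at a time, in an adaptively chosen order. So the two processes can be coupled to have the same thresholds, draws, tries and answers until more than $s$ requests are triggered at once for the first time. It is therefore enough to bound the probability of this event in the modified process.

The \emph{transcript} of the modified process records the tries and their answers, and the edges drawn in greedy moves or as replacements. For every try it also records the requests that it exposes, the phases in which they were triggered, and the periods they receive. Nothing is triggered in the first phase. Fix a later phase, and a possible transcript $\sigma$ of the play before it in which the process has not stopped. Note that $\sigma$ determines $B$ and all loads at every moment up to the start of this phase.

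For a request $\rho$, let $\cE_\rho$ be the event that, if the tries are those in $\sigma$, then $\rho$ behaves as recorded. That is, $\rho$ is triggered and exposed at the recorded moments if it occurs in $\sigma$, and it is not exposed otherwise. This event depends only on $(\theta_\rho,\pi_\rho)$. Let $\cE_0$ be the event that the remaining random choices (periods, greedy draws and replacements), made in the situations given by $\sigma$, come out as recorded. Each answer is determined by the recorded data, and each try is determined by the earlier answers. By induction along $\sigma$, the transcript equals $\sigma$ if and only if $\cE_0$ and all $\cE_\rho$ hold. Consequently, given $\sigma$, the pairs $(\theta_\rho,\pi_\rho)$ are independent, and each has its original distribution conditioned on $\cE_\rho$.

Let $\rho$ be a request of $v$. Let $\ell$ and $\ell+z_v$ be the loads of $v$ at the start of the previous and of the present phase. We show that
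\begin{equation}\label{eq:trigger}
\Prob(\rho\text{ is triggered in the present phase}\mid\sigma)\le\frac{2z_v}C .
\end{equation}
The left side is zero if $\rho$ has been exposed or $\ell\ge C$, and the bound is trivial if $z_v\ge C$. In the remaining case $d_B(v)\le2Cb\le\frac{n-1}2$. The event $\cE_\rho$ holds whenever the first edge of $\pi_\rho$ is not tried in $\sigma$, so $\Prob(\cE_\rho)\ge\frac12$. As $\Prob(\ell<\theta_\rho\le\ell+z_v)\le z_v/C$, this proves \eqref{eq:trigger}.

Since $\sum_vz_v\le3qs$, the probabilities in \eqref{eq:trigger} add up to at most $6\kappa qs/C=s/7$. By conditional independence, at least $s$ requests are triggered with conditional probability at most
\[
\frac{(s/7)^s}{s!}\le\Big(\frac e7\Big)^s\le2^{-s}\le n^{-2}.
\]
Averaging over $\sigma$ and taking a union bound over the $O(n)$ phases proves the claim.
\end{proof}

\begin{claim}\label{clm:expander}
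There is a constant $\gamma>0$ such that a.a.s., at the end of Stage~I, $|N_M(S)|\ge k|S|$ for every vertex set $S$ with $|S|\le\gamma n$.
\end{claim}

\begin{proof}
Suppose that Maker does not forfeit, and that a set $S$ of size $i\le \frac n{k+1}$ has $|N_M(S)|<ki$. Then $S\cup N_M(S)$ lies in a set $T$ of size $(k+1)i$. By Claim~\ref{clm:draws}, at least $\kappa i$ of the at most $3\kappa i$ draws at vertices of $S$ have their other endpoint in $T$. For fixed $S$ and $T$, each draw does so with probability at most $|T|/(\delta n)$, conditioned on everything before it. So the probability that Maker does not forfeit and such a set of size $i$ exists is at most
\[
\binom n{(k+1)i}2^{(k+1)i}\cdot2^{3\kappa i}\Big(\frac{(k+1)i}{\delta n}\Big)^{\kappa i}\le\Big(\frac{ci}n\Big)^i
\]
for a constant $c=c(k,\delta)\ge k+1$, where we used $\kappa=k+2$. For $\gamma=\frac1{2c}$, the sum of these bounds over $1\le i\le\gamma n$ is $o(1)$. Together with Claim~\ref{clm:forfeit}, this proves the claim.
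\end{proof}

Assume that the conclusion of Claim~\ref{clm:expander} holds; it is preserved when edges are added. Then Maker's graph has minimum degree at least $k$, and all its components have more than $\gamma n$ vertices. While it is disconnected, at least $\gamma^2n^2$ edges of $K_n$ join different components. While it is connected but not Hamiltonian, it has at least $\gamma^2n^2/2$ boosters by Lemma~\ref{lem:boosters}. In $O(n)$ rounds Breaker tries only $O(nb)=o(n^2)$ edges. So Maker can follow Stage~II, and she completes it within $\frac1\gamma+n$ rounds.
\end{proof}

\subsection{Arbitrary games}

Fix $X$, $\cF$ and $p$. Call a subset of $X$ \emph{losing} if it contains no winning set. For $M,B\subseteq X$ define
\begin{align*}
g(M,B)&=\Prob\big(M\cup(X_p\setminus B)\text{ is losing}\big),\\
\partial(M,B)&=\max\big\{g(M,B)-g(M\cup Y,B):\ Y\subseteq X\setminus B,\ |Y|\le1\big\}.
\end{align*}
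The function $g$ is decreasing in $M$ and increasing in $B$, and $\partial$ is the most that Maker can gain with one move. Making such a best move is the strategy of Peres, Schramm, Sheffield and Wilson~\cite{PSSW} for random-turn games. The following lemma bounds what Breaker can gain in terms of $\partial$. The same telescoping estimate is used by Nenadov~\cite{Nen}.

\begin{lemma}\label{lem:loss}
For all $M,B,T\subseteq X$ we have
\[
g(M,B\cup T)\le g(M,B)+\big((1-p)^{-|T|}-1\big)\,\partial(M,B).
\]
\end{lemma}

\begin{proof}
We may assume that $T=\{x_1,\dots,x_u\}$ is disjoint from $B$. Let $T_i=\{x_1,\dots,x_i\}$. Let $\cE_i$ be the event that $M\cup(X_p\setminus(B\cup T_i))$ is losing, but is no longer losing after adding $x_i$. Then
\[
g(M,B\cup T_i)-g(M,B\cup T_{i-1})=p\Prob(\cE_i).
\]
The event $\cE_i$ is independent of the event $X_p\cap T_i=\varnothing$. If both hold, then $M\cup(X_p\setminus B)$ is losing, but is no longer losing after adding $x_i$. Hence $(1-p)^i\Prob(\cE_i)\le\partial(M,B)$. The lemma follows from $\sum_{i=1}^up(1-p)^{-i}=(1-p)^{-u}-1$.
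\end{proof}

In a biased game, a best move of Maker may increase $\partial$ a lot, so that Breaker's reply is worth more than her move. She will therefore plan a whole sequence of best moves, and stop it when the gains cease to double. If this takes more than $D$ moves, then $\partial$ was negligible to begin with. The difficulty is to complete the sequence before Breaker interferes. For this we use a potential in which a number of elements are written off in advance.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t=2D^2b$, so that $pt\le\frac18$. For an integer $u\ge0$ put
\[
\Phi_u(M,B)=\max\{g(M,B\cup T):\ T\subseteq X,\ |T|\le u\}.
\]
This is again decreasing in $M$ and increasing in $B$. Since $(1-p)^{2t}\ge\frac34$, Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:phi}
\Phi_{2t}(M,B)\le g(M,B)+\tfrac13\,\partial(M,B)\qquad\text{for all }M,B\subseteq X.
\end{equation}

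Given a position $(M,B)$, consider the following auxiliary zero-sum game. Simultaneously, Maker picks a set $J\subseteq X\setminus B$ with $|J|\le D$, and Breaker picks a set $R\subseteq X$ with $|R|\le Db$. Maker then pays
\[
c(J,R)=\begin{cases}\Phi_{2t}(M\cup J,B)&\text{if }J\cap R=\varnothing,\\ \Phi_{2t}(M,B)&\text{otherwise.}\end{cases}
\]

In the real game, Maker plays in phases of $D$ rounds. At the start of a phase she samples $J$ from an optimal mixed strategy of the auxiliary game for the current position. She spends the phase on claiming the elements of $J$.

\medskip

\textbf{Strategy discussion:}
We first bound the value of the auxiliary game.

\begin{claim}\label{clm:value}
For every $R\subseteq X$ with $|R|\le Db$, Maker's random set $J$ satisfies
\[
\Exp\,c(J,R)\le(1+2^{-D})\,\Phi_t(M,B).
\]
\end{claim}

\begin{proof}
By the minimax theorem, it suffices to fix an arbitrary distribution of $R$ and to find a single set $J$ for which the bound holds in expectation over $R$. Let
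\[
T=\Big\{x\in X:\ \Prob(x\in R)\ge\frac1{2D}\Big\}\qquad\text{and}\qquad B_0=B\cup T .
\]
As $|R|\le Db$, we have $|T|\le2D^2b=t$. Every set of at most $D$ elements of $X\setminus B_0$ is disjoint from $R$ with probability at least $\frac12$.

Let $J_0=\varnothing$, and obtain $J_{j+1}$ from $J_j$ by adding a set $Y\subseteq X\setminus B_0$ with $|Y|\le1$ that attains $\partial(M\cup J_j,B_0)$. Write
\[
g_j=g(M\cup J_j,B_0)\qquad\text{and}\qquad d_j=g_j-g_{j+1}=\partial(M\cup J_j,B_0)\ge0 .
\]
Then $g_0\le\Phi_t(M,B)$, because $|T|\le t$. By \eqref{eq:phi},
\begin{equation}\label{eq:chain}
\Phi_{2t}(M\cup J_j,B)\le\Phi_{2t}(M\cup J_j,B_0)\le g_j+\frac{d_j}3\qquad\text{for all }j\ge0.
\end{equation}

Suppose first that $d_j\le2d_{j-1}$ for some $1\le j\le D$. Then
\[
g_0-g_j\ge\max\{d_0,d_{j-1}\}\ge\frac{d_0+2d_{j-1}}3\ge\frac{d_0+d_j}3 .
\]
By \eqref{eq:chain}, we get $c(J_j,R)\le g_0-\frac{d_0}3$ if $J_j\cap R=\varnothing$, and $c(J_j,R)\le g_0+\frac{d_0}3$ otherwise. The first case has probability at least $\frac12$, so $\Exp\,c(J_j,R)\le g_0$.

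If there is no such $j$, then $d_0\le2^{-D}d_D\le2^{-D}g_0$. Now \eqref{eq:chain} gives $c(\varnothing,R)\le(1+2^{-D})g_0$ for every $R$. In both cases we have found a set as required.
\end{proof}

Fix a deterministic strategy of Breaker, which may use the full position at the start of every phase. Condition on the play up to the start of a phase. Let $(M,B)$ and $(M',B')$ be the positions before and after this phase, and let $R$ be the set from Lemma~\ref{lem:stealth} for $r=D$. This set is fixed before $J$ is sampled. As $|B'\setminus B|\le Db\le t$, we have $\Phi_t(M',B')\le\Phi_{2t}(M',B)$. Moreover, $M'\supseteq M$ always holds, and $M'\supseteq M\cup J$ holds if $J\cap R=\varnothing$. Hence $\Phi_t(M',B')\le c(J,R)$, and Claim~\ref{clm:value} yields
\[
\Exp\,\Phi_t(M',B')\le(1+2^{-D})\,\Phi_t(M,B).
\]

There are at most $N$ phases. At the end $B=X$, so $\Phi_t$ equals $1$ if Maker has lost and $0$ otherwise. For the initial position, note that $g(\varnothing,T)$ is the probability that $X_p$ is losing given $X_p\cap T=\varnothing$. Thus $\Phi_t(\varnothing,\varnothing)\le(1-p)^{-t}g(\varnothing,\varnothing)\le\frac87g(\varnothing,\varnothing)$. Since $2^{-D}\le\frac1{2N}$, we conclude that
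\[
\Prob(\text{Maker loses})\le(1+2^{-D})^N\cdot\frac87\,g(\varnothing,\varnothing)\le\frac{8\sqrt e}7\,g(\varnothing,\varnothing)\le2\Prob(X_p\text{ is losing}). \qedhere
\]
\end{proof}

\subsection{Spanning graphs}

Here Maker improves a placement of $H$ by exchanging two vertices at a time, as in the packing argument of Sauer and Spencer~\cite{SS}. Each exchange can be made in linearly many ways, so Breaker is unlikely to block it.

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Maker maintains a bijection $\varphi:V(H)\to V(K_n)$ and a set $S\subseteq V(H)$ such that she owns the image of every edge of $H$ that meets $S$. Initially $\varphi$ is arbitrary and $S=\varnothing$. A vertex $\varphi(x)$ is \emph{safe} if $N_H[x]\subseteq S$, and \emph{unsafe} otherwise. Once all vertices are safe, she has won. Put $h=2\Delta(\Delta+1)b\le4\Delta^2b$.

A \emph{switch at} a vertex $x\in V(H)\setminus S$ takes $2\Delta$ rounds. Call $y\in V(H)\setminus N_H[x]$ a \emph{partner} if $d_B(\varphi(y))\le12h$ and all edges of
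\[
E_y=\{\varphi(y)\varphi(z):z\in N_H(x)\}\cup\{\varphi(x)\varphi(z):z\in N_H(y)\}
\]
are untried. Maker picks a partner $y$ uniformly at random and spends the $2\Delta$ rounds on claiming $E_y$. If she then owns $E_y$, she exchanges $\varphi(x)$ and $\varphi(y)$ and adds $x$ and $y$ to $S$, which preserves the property required of $S$. Otherwise, or if there is no partner, the switch \emph{fails}.

Maker plays at most $3n$ steps of $2\Delta(\Delta+1)$ rounds each. In a step she selects an unsafe vertex $v$ with $d_B(v)$ maximal, and does the following.
\begin{enumerate}[label=(\arabic*)]
\item If $\varphi^{-1}(v)\notin S$, she switches at $\varphi^{-1}(v)$.
\item As long as $\varphi^{-1}(v)$ has a neighbour outside $S$, she switches at such a neighbour.
\end{enumerate}
When she is done, or when a switch fails, she passes for the rest of the step. The step is \emph{successful} if no switch fails.

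\medskip

\textbf{Strategy discussion:}
The switches in (2) do not move $v$. So a step has at most $\Delta+1$ switches, and a successful step makes $v$ safe and enlarges $S$. A switch can turn only one safe vertex into an unsafe one, namely the former image of the partner. Breaker tries at most $h$ edges per step, so this vertex has degree at most $13h$ in $B$ until the end of the step. Define
\[
P=\sum_{u\text{ unsafe}}\exp\Big(\frac{d_B(u)}{5h}\Big),
\]
and call a step \emph{regular} if $0<P\le n^3$ at its start.

\begin{claim}\label{clm:step}
Conditioned on the play before it, a regular step is successful with probability at least $\frac12$, and the expected increase of $P$ in it is at most $14(\Delta+1)$.
\end{claim}

\begin{proof}
Throughout a regular step, every unsafe vertex has degree at most
\[
d:=16h\log n\le\frac n{16\Delta}
\]
in $B$. Consider a switch at $x$. As $x\notin S$, all vertices of $\varphi(N_H[x])$ are unsafe. Hence $E_y$ contains a tried edge for at most $2\Delta d\le\frac n8$ vertices $y$. Since $|B|\le3nh$, at most $\frac n2$ vertices have degree above $12h$ in $B$. Also $|N_H[x]|\le\Delta+1\le\frac n8$, because $\Delta\le n^{1/3}$. So there are at least $\frac n4$ partners.

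Every edge of $K_n$ lies in $E_y$ for at most $\Delta+2\le3\Delta$ vertices $y$. By Lemma~\ref{lem:stealth} with $r=2\Delta$, the switch fails with probability at most
\[
\frac{2\Delta b\cdot3\Delta}{n/4}=\frac{24\Delta^2b}n\le\frac1{2(\Delta+1)} .
\]
This proves the first statement.

Let $\mu$ be the term of $v$ in $P$ at the start of the step, which is the largest term. The degrees in $B$ grow by at most $2h$ in total. So the terms present at the start grow by at most $(e^{2/5}-1)\mu\le\frac\mu2$ in total. With probability at least $\frac12$ the term of $v$, which is at least $\mu$, disappears. Finally, at most $\Delta+1$ new terms appear, each of size at most $e^{13/5}<14$. This proves the second statement.
\end{proof}

Stop the process before the first step that is not regular, or after $3n$ steps. Initially $P=n$, so by Claim~\ref{clm:step} the expected final value of $P$ is at most $n+42(\Delta+1)n\le n^2$. By Markov's inequality, a.a.s.\ the process does not stop with $P>n^3$. At most $n$ steps can be successful, so by Claim~\ref{clm:step} and Lemma~\ref{lem:chernoff} it a.a.s.\ does not run for $3n$ regular steps either. Hence it a.a.s.\ stops with $P=0$, when all vertices are safe.
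\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The strategy for Theorem~\ref{thm:breaker} ignores the answers that Breaker receives. So the threshold $(1+o(1))\frac{an}{\log\log n}$ stays the same if he is not even told which of his tries fail.

The bias in Theorem~\ref{thm:general} is best possible up to the factor $\log^2N$. Indeed, let $\cF$ consist of all $m$-subsets of $X$, where $2\le m\le N/2$. Then $p_c=\Theta(m/N)$. The game lasts $\lceil N/b\rceil$ rounds, so Maker loses when $b\ge N/(m-1)$. We were not able to decide whether any logarithmic loss is needed.

\begin{problem}
Is there a constant $c>0$ such that Maker wins every $(1:b)$ PhantomMaker-Breaker game with $b\le c/p_c$ with probability at least $\frac12$?
\end{problem}

The number of rounds for which Maker has to stay hidden in Theorem~\ref{thm:general} is best possible up to a factor $O(\log\log N)$. For large $r$, let the board consist of $2r^{3r}$ disjoint winning sets of size $r$, so that $r=\Theta(\log N/\log\log N)$. With $p=r^{-3}$ and $b=2$, the theorem lets Maker win with probability at least $1-2e^{-2}$. Now suppose that the position is shown once every $D'<r/2$ rounds. In each such phase Maker enters at most $D'$ new winning sets. Breaker can block them all in the next phase by trying elements that were free at its start, since at most $D'$ of his $2D'$ tries fail. So she never holds more than $2D'<r$ elements of an unblocked set, and she loses.

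Finally, a gap remains between Theorems~\ref{thm:breaker} and~\ref{thm:spanning}. The proof of Theorem~\ref{thm:maker} uses that any few edges at an endangered vertex are enough to save it, which already fails for triangle factors.

\begin{problem}
Is the threshold bias of the $(1:b)$ PhantomMaker-Breaker game of order $n/\log\log n$ for every bounded degree spanning graph without isolated vertices?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABKNP} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, H.~Naves and Y.~Person, \emph{Making spanning graphs}, arXiv:1711.05311.

\bibitem{Beck} J.~Beck, \emph{Combinatorial games: Tic-Tac-Toe theory}, Cambridge University Press, 2008.

\bibitem{BL} M.~Bednarska and T.~{\L}uczak, \emph{Biased positional games for which random strategies are nearly optimal}, Combinatorica \textbf{20} (2000), 477--488.

\bibitem{BFK} M.~A.~Bender, M.~Farach-Colton and W.~Kuszmaul, \emph{Achieving optimal backlog in multi-processor cup games}, Proceedings of STOC 2019; arXiv:1904.02861.

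\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, \emph{Biased positional games}, Ann. Discrete Math. \textbf{2} (1978), 221--229.

\bibitem{CHMMS} D.~Clemens, F.~Hamann, M.~Mikala\v{c}ki, Y.~Mogge and M.~Stojakovi\'c, \emph{Maker playing against an invisible Breaker}, arXiv:2507.22519.

\bibitem{DR} P.~F.~Dietz and R.~Raman, \emph{Persistence, amortization and randomization}, Proceedings of SODA 1991, 78--88.

\bibitem{FKN} A.~Ferber, M.~Krivelevich and H.~Naves, \emph{Generating random graphs in biased Maker-Breaker games}, Random Structures Algorithms \textbf{47} (2015), 615--634.

\bibitem{GS} H.~Gebauer and T.~Szab\'o, \emph{Asymptotic random graph intuition for the biased connectivity game}, Random Structures Algorithms \textbf{35} (2009), 431--443.

\bibitem{GrS} J.~Groschwitz and T.~Szab\'o, \emph{Sharp thresholds for half-random games II}, arXiv:1602.04628.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional games}, Birkh\"auser, 2014.

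\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu, \emph{Factors in random graphs}, Random Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{Kri} M.~Krivelevich, \emph{The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$}, J. Amer. Math. Soc. \textbf{24} (2011), 125--131.

\bibitem{KK} M.~Krivelevich and G.~Kronenberg, \emph{Random-player Maker-Breaker games}, Electron. J. Combin. \textbf{22} (2015), P4.9.

\bibitem{LN} A.~Liebenau and R.~Nenadov, \emph{The threshold bias of the clique-factor game}, J. Combin. Theory Ser. B \textbf{152} (2022), 221--247.

\bibitem{Nen} R.~Nenadov, \emph{Probabilistic and game thresholds}, arXiv:2610.30730.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson, \emph{Random-turn Hex and other selection games}, Amer. Math. Monthly \textbf{114} (2007), 373--387.

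\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\end{thebibliography}

\end{document}
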